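\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short proof of instability in the mean field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han-Kwan and Nguyen proved that $N$ particles starting within distance $N^{-\alpha}$ of a Penrose unstable homogeneous equilibrium can reach a distance of order one in a time of order $\log N$. The interaction is either $\mathcal C^2$, in any dimension, or Coulomb, in dimension one. We give a short, self-contained proof. The approximate solutions, semigroup bounds and energy estimates of the original argument are replaced by one exact solution of the Vlasov equation, which is the sum of a convergent power series.
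\end{abstract}

\section{Introduction}

Let $N$ particles move in the phase space $\T^d\times\R^d$, where $\T^d=\R^d/\Z^d$, according to
\begin{equation}\label{Newton}
\dot X_{\ell,N}=V_{\ell,N},\qquad
\dot V_{\ell,N}=-\frac1N\sum_{m\neq \ell}\nabla\Phi(X_{\ell,N}-X_{m,N}),\qquad 1\le \ell\le N.
\end{equation}
The potential $\Phi$ is real and even, and is of one of two kinds.
\begin{itemize}
\item {\bf A1.} The dimension $d\ge1$ is arbitrary and $\Phi\in\mathcal C^2(\T^d)$.
\item {\bf A2.} The dimension is $d=1$ and $\Phi(x)=\pm\frac12(x^2-|x|)$ on $[-\frac12,\frac12)$, with the convention $\Phi'(0)=0$. Both signs are allowed.
\end{itemize}
Every initial configuration generates a global solution of \eqref{Newton}. For {\bf A2} this is due to Hauray \cite{Hau}; the equations are then understood in integrated form, and everything below holds for any such solution.

The empirical measure
$$\mu_N(t)=\frac1N\sum_{\ell=1}^N\delta_{(X_{\ell,N}(t),V_{\ell,N}(t))}$$
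is to be compared with solutions of the Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla\Phi\star\rho,\qquad \rho=\int f\,dv.
\end{equation}
We use the Wasserstein distance between probability measures with finite first moment,
$$
W_1(\mu,\nu)=\min\E|Z-\bar Z|=\sup_{\mathrm{Lip}(\varphi)\le1}\int\varphi\,d(\mu-\nu),
$$
where the minimum is over random pairs $(Z,\bar Z)$ with marginals $\mu$ and $\nu$. We call a family $f(t)$ of such measures a \emph{Lagrangian solution} of \eqref{Vlasov} if its field $E$ is continuous, is Lipschitz in $x$ uniformly in $t$, and the flow of $\dot X=V$, $\dot V=E(t,X)$ carries $f(t')$ to $f(t)$ for all $t',t$.

The mean field limit on bounded time intervals is classical \cite{BH,Dob,Hau}. Its quantitative form is due to Dobrushin \cite{Dob} for {\bf A1} and to Hauray \cite{Hau} for {\bf A2}. We need the following version, whose proof is recalled in the appendix.

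\begin{theorem}[Dobrushin, Hauray]\label{thm-stab}
There is $L>0$, depending only on $\Phi$, with the following property. If $f$ is a Lagrangian solution on $[0,T]$ with $\rho\le2$, then every solution of \eqref{Newton} satisfies
$$W_1(\mu_N(t),f(t))\le 2e^{Lt}\,W_1(\mu_N(0),f(0)),\qquad 0\le t\le T.$$
\end{theorem}

An initial error that is a negative power of $N$ thus stays small up to a small multiple of $\log N$. Near stable equilibria, Caglioti and Rousset \cite{CR} reached times that are powers of $N$. Near unstable ones, the linear analysis of Jain, Bouchet and Mukamel \cite{JBM} predicts that the scale $\log N$ is sharp, and this is what Han-Kwan and Nguyen \cite{HKN} proved.

A \emph{homogeneous equilibrium} is a probability measure $f_\infty$ on $\R^d$, identified with $dx\otimes f_\infty$. As in \cite{HKN}, we call it \emph{smooth} if it has a radial density which is sufficiently differentiable and decays fast, together with its derivatives. (Two derivatives are enough here. The positivity of $f_\infty$ and the bound on $\nabla f_\infty/f_\infty$ assumed in \cite{HKN} will not be used.) For $k\in(2\pi\Z)^d$ and $\Re z>0$, set
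$$
\widehat\Phi_k=\int_{\T^d}\Phi(x)e^{-ik\cdot x}\,dx,\qquad
D(k,z)=1+|k|^2\,\widehat\Phi_k\int_{\R^d}\frac{f_\infty(dv)}{(z+ik\cdot v)^2}.
$$
The coefficients $\widehat\Phi_k$ are real and even in $k$.

\begin{definition}\label{def-Pen}
A smooth equilibrium satisfies the \emph{Penrose instability condition} if, for some $k_0=(k_{0,1},0,\dots,0)\neq0$, we have $\widehat\Phi_{k_0}>0$ and
\begin{equation}\label{Pen}
\int_{\R^d}\frac{f_\infty(v)-f_\infty(0,v')}{v_1^2}\,dv>\frac1{\widehat\Phi_{k_0}},\qquad v=(v_1,v').
\end{equation}
An arbitrary homogeneous equilibrium is \emph{spectrally unstable} if $D(k,z)=0$ for some $k\in(2\pi\Z)^d$ and some $z$ with $\Re z>0$.
\end{definition}

The following statement contains the main theorem of \cite{HKN}.

\begin{theorem}\label{thm-main}
Assume {\bf A1} or {\bf A2}. Let $f_\infty$ be a smooth equilibrium satisfying the Penrose instability condition or, more generally, a spectrally unstable equilibrium with finite second moment. There are $\alpha_0,\sigma,\delta>0$ such that, for every $\alpha\in(0,\alpha_0]$, one can find initial configurations of $N$ particles, $N\ge1$, and times $T_N=\frac\alpha\sigma\log N+O(1)$ with
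$$
\lim_{N\to\infty}N^\alpha\,W_1(\mu_N(0),f_\infty)=1,\qquad
\lim_{N\to\infty}W_1(\mu_N(T_N),f_\infty)=\delta.
$$
\end{theorem}

We keep the general plan of \cite{HKN}: find a Vlasov solution that leaves $f_\infty$, replace it by particles, and apply Theorem~\ref{thm-stab}. Almost all the work lies in the first step. In \cite{HKN} it is done with Grenier's expansion in powers of a growing mode \cite{G00}, as in \cite{HKH}. Each order of that expansion costs derivatives in $v$, so the expansion is truncated. Its terms are controlled by a sharp semigroup bound, and its remainder by weighted Sobolev energy estimates.

We expand in different variables. The distribution is written as a superposition of pressureless fluids, one for each velocity of the equilibrium. The equations are then quadratic and contain no derivative in velocity. If $\sigma$ is the growth rate, the term of order $n$ is $e^{n\sigma t}$ times a trigonometric polynomial of degree at most $n$. A derivative in $x$ costs a factor $n$, and inverting the transport operator gains it back. Consequently the whole series converges for very negative $t$, and there is no remainder to estimate. The linear problem at each order is solved by dividing by a value of $D$. The two kinds of potentials, and real and complex growth rates, are covered by the same computation.

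The ingredients have earlier sources. The multi-fluid formulation goes back to Zakharov \cite{Zak} and Grenier \cite{G96}. The closest work is that of Baradat \cite{Bar}, from which we take the labelling of the fluids by the equilibrium velocity and the notion of an unstable measure. He obtained an almost Lyapunov instability result from semigroup estimates and a Cauchy--Kovalevskaya argument. Baradat, Ertzbischoff and Han-Kwan \cite{BEH} recently proved nonlinear instability of such measures for Vlasov--Poisson, within a Sobolev theory of multi-fluid systems. Summing a series in powers of an exponential is Lyapunov's first method \cite{Lya}. It was used formally for the Vlasov equation by Crawford \cite{Cra}, and rigorously for the Euler equations by Grenier and Nguyen \cite[\S4.5.2]{GN}. The use of summable Fourier coefficients, with the time integration absorbing a derivative, is also found in the work of Duchon and Robert \cite{DR} on vortex sheets. Our contribution is the observation that, in the fluid variables, this method reduces the nonlinear instability to the elementary recursion \eqref{Catalan}.

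\begin{remark}
The proof allows any $\alpha_0<s\min(1,\sigma/L)$. Here $\sigma$ may be taken arbitrarily close to the supremum of the linear growth rates, and $s=1/(3d+2)$ is the exponent in Lemma~\ref{lem-grid}, which we have not optimized. As in \cite{HKN}, nothing is claimed about configurations that approach $f_\infty$ at a faster rate.
\end{remark}

Section~\ref{sec-disp} selects the growth rate, Section~\ref{sec-sol} constructs the Vlasov solution, and Section~\ref{sec-part} passes to the particles.

\section{Analysis of the dispersion relation}\label{sec-disp}

The number $M=\sup_k|k|^2|\widehat\Phi_k|$ is finite, because $\Delta\Phi$ is bounded under {\bf A1} and equals $\pm(1-\delta_0)$ under {\bf A2}. Hence
\begin{equation}\label{D-bound}
|D(k,z)-1|\le \frac{M}{(\Re z)^2}.
\end{equation}

We first check, as in \cite{Pen,GS,HKN}, that the Penrose condition produces a zero of $D$. For real $z>0$, the function $D(k_0,z)$ is continuous, it is real because $f_\infty$ is even, and it tends to $1$ as $z\to+\infty$. Since $\int_\R(z+ik_{0,1}v_1)^{-2}dv_1=0$, we can write
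$$
D(k_0,z)=1+\widehat\Phi_{k_0}\int_{\R^d}\frac{k_{0,1}^2\,\big(f_\infty(v)-f_\infty(0,v')\big)}{(z+ik_{0,1}v_1)^2}\,dv .
$$
The integrand is dominated by $|f_\infty(v)-f_\infty(0,v')|/v_1^2$, which is integrable since $f_\infty$ is smooth and even in $v_1$. By dominated convergence and \eqref{Pen}, $D(k_0,z)$ has a negative limit as $z\to0^+$. It therefore vanishes at some $z>0$.

Now let $f_\infty$ be any spectrally unstable equilibrium, and let $\Lambda>0$ be the supremum of $\Re z$ over all zeros $(k,z)$ of $D$. It is finite by \eqref{D-bound}. Choose a zero $(k,\sigma+i\omega)$ with $\sigma>\Lambda/2$. Note that $k\neq0$, since $D(0,z)=1$. For integers $n\ge2$ and $|j|\le n$, the number $D(jk,n\sigma+ij\omega)$ is nonzero, because $n\sigma>\Lambda$. By \eqref{D-bound}, its modulus is at least $1/2$ for all but finitely many such pairs $(n,j)$. We have proved the following.

\begin{proposition}\label{prop-disp}
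The Penrose instability condition implies spectral instability. For any spectrally unstable equilibrium, there are $k\neq0$, $\sigma>0$ and $\omega\in\R$ such that
\begin{equation}\label{nonres}
D(k,\sigma+i\omega)=0,\qquad \inf_{n\ge2,\ |j|\le n}|D(jk,n\sigma+ij\omega)|>0 .
\end{equation}
\end{proposition}

\section{Vlasov exact growing solutions}\label{sec-sol}

Fix $k,\sigma,\omega$ as in \eqref{nonres}, and write
$$
\xi=\frac{k}{|k|},\qquad \partial=\xi\cdot\nabla_x,\qquad \theta=k\cdot x+\omega t,\qquad
\langle g\rangle=\int_{\R^d}g(t,x,w)\,f_\infty(dw).
$$
To each label $w\in\R^d$ we attach a fluid with density $1+r(t,x,w)$ and velocity $w+u(t,x,w)\,\xi$. The real functions $r$ and $u$ depend on $x$ only through $k\cdot x$. The superposition of these fluids is the measure $f(t)$ defined by
\begin{equation}\label{def-f}
\int\varphi\,df(t)=\iint\varphi(x,w+u\,\xi)\,(1+r)\,dx\,f_\infty(dw).
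\end{equation}
Its spatial density is $\rho=1+\langle r\rangle$ and its field is $E=-\xi\,\partial(\Phi\star\langle r\rangle)$. The pressureless Euler equations in this field read
\begin{equation}\label{fluid}
\begin{aligned}
(\partial_t+w\cdot\nabla_x)\,r&=-\partial\,(u+ru),\\
(\partial_t+w\cdot\nabla_x)\,u&=-\partial\,\big(\Phi\star\langle r\rangle+\tfrac12u^2\big).
\end{aligned}
\end{equation}

Suppose that $(r,u)$ solves \eqref{fluid}, is bounded together with its derivatives in $(t,x)$, and satisfies $|r|\le1$ and $\int r\,dx=0$. Then $f$ is a Lagrangian solution of \eqref{Vlasov}. Indeed, for fixed $w$, the first equation says that the flow of $\dot X=w+u(t,X,w)\xi$ transports the probability measure $(1+r)\,dx$. The second says that along this flow the velocity $V=w+u(t,X,w)\xi$ obeys $\dot V=E(t,X)$. It remains only to integrate over $w$.

\begin{proposition}\label{prop-sol}
Let $f_\infty$ have a finite second moment and satisfy \eqref{nonres}. There are a Lagrangian solution $f(t)$, defined for all $t\le0$, and a constant $C$ such that $\rho\le2$, $\int|v|^2df(t)\le C$, and
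\begin{equation}\label{growth}
C^{-1}e^{\sigma t}\le W_1(f(t),f_\infty)\le Ce^{\sigma t},\qquad t\le0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the recursion.} For $n\ge1$, let $\cA_n$ be the space of real functions
$$
g(t,x,w)=e^{n\sigma t}\sum_{|j|\le n}\hat g_j(w)\,e^{ij\theta},\qquad
\|g\|=\sum_{|j|\le n}\sup_w|\hat g_j(w)|,
$$
with bounded continuous coefficients $\hat g_j$. If $g\in\cA_p$ and $h\in\cA_q$, then $gh\in\cA_{p+q}$ and $\|gh\|\le\|g\|\,\|h\|$. The map $g\mapsto\Phi\star\langle g\rangle$ replaces $\hat g_j$ by $\widehat\Phi_{jk}\langle\hat g_j\rangle$, so its norm on $\cA_n$ is at most $\|\Phi\|_{L^1}$.

Define $\cT:\cA_n\to\cA_n$ by multiplying $\hat g_j$ by
$$
\tau_{n,j}(w)=\frac{-ij|k|}{n\sigma+ij(\omega+k\cdot w)} .
$$
It preserves real functions since $\tau_{n,-j}=\overline{\tau_{n,j}}$, and it satisfies $(\partial_t+w\cdot\nabla_x)\cT g=-\partial g$. The proof rests on the two facts
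\begin{equation}\label{key}
|\tau_{n,j}|\le\frac{|k|}{\sigma}\quad\text{for }|j|\le n,\qquad
1-\widehat\Phi_{jk}\langle\tau_{n,j}^2\rangle=D(jk,n\sigma+ij\omega),
\end{equation}
both of which are immediate from the definitions.

We seek $r=\sum_{n\ge1}r_n$ and $u=\sum_{n\ge1}u_n$ with $r_n,u_n\in\cA_n$. The system \eqref{fluid} holds at order $n$ as soon as
\begin{equation}\label{rec}
r_n=\cT(u_n+F_n),\qquad u_n=\cT\big(\Phi\star\langle r_n\rangle+G_n\big),
\end{equation}
where
$$F_n=\sum_{p=1}^{n-1}r_pu_{n-p},\qquad G_n=\frac12\sum_{p=1}^{n-1}u_pu_{n-p}.$$

For $n=1$, take $u_1=\cT(\widehat\Phi_ke^{\sigma t}\cos\theta)$ and $r_1=\cT u_1$. By \eqref{nonres} and \eqref{key} we have $\widehat\Phi_k\langle\tau_{1,\pm1}^2\rangle=1$. Thus $\langle r_1\rangle=e^{\sigma t}\cos\theta$, and \eqref{rec} holds.

For $n\ge2$, define $u_n$ in terms of $r_n$ by the second equation in \eqref{rec}. The first one becomes $r_n=\cT^2(\Phi\star\langle r_n\rangle)+S_n$, where $S_n=\cT F_n+\cT^2G_n$ is already known. Its $j$-th coefficient reads
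$$\hat r_{n,j}=\widehat\Phi_{jk}\,\tau_{n,j}^2\,\langle\hat r_{n,j}\rangle+\hat S_{n,j}.$$
Averaging in $w$ and using \eqref{key}, we find the solution
\begin{equation}\label{solve}
\hat r_{n,j}=\hat S_{n,j}+\frac{\widehat\Phi_{jk}\,\tau_{n,j}^2}{D(jk,n\sigma+ij\omega)}\,\langle\hat S_{n,j}\rangle .
\end{equation}
This defines a real function $r_n\in\cA_n$, since changing $j$ to $-j$ conjugates every factor.

\medskip
\emph{Step 2: convergence.} By \eqref{nonres} and \eqref{key}, the fraction in \eqref{solve} is bounded uniformly in $n$, $j$ and $w$, and the norm of $\cT$ is at most $|k|/\sigma$. So there is a constant $K>0$, independent of $n$, such that $a_n=\|r_n\|+\|u_n\|$ satisfies
\begin{equation}\label{Catalan}
a_n\le K\sum_{p=1}^{n-1}a_pa_{n-p},\qquad n\ge2.
\end{equation}
Put $\varepsilon=1/(4Ka_1)$ and $b_n=\sum_{p\le n}a_p\varepsilon^p$. Then $b_n\le a_1\varepsilon+Kb_{n-1}^2$, and by induction $b_n\le2a_1\varepsilon$ for all $n$. In particular $a_n\le2a_1\varepsilon^{1-n}$.

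An element $g$ of $\cA_n$ is bounded by $\|g\|e^{n\sigma t}$, and a derivative in $t$ or $x$ multiplies its norm by at most $n(\sigma+|\omega|+|k|)$. Hence, in the region $e^{\sigma t}\le\varepsilon/2$, the two series converge absolutely and uniformly, together with all their derivatives in $(t,x)$. Their sums solve \eqref{fluid} and satisfy
\begin{equation}\label{asympt}
|r|+|u|\le Ce^{\sigma t},\qquad |\langle r\rangle-e^{\sigma t}\cos\theta|\le Ce^{2\sigma t}.
\end{equation}
Moreover $\int r\,dx=0$, by \eqref{rec} and $\tau_{n,0}=0$. For $t$ sufficiently negative we have $|r|+|u|\le1$. On this range of times, \eqref{def-f} is a Lagrangian solution with $\rho\le2$ and with bounded second moment.

\medskip
\emph{Step 3: the distance to $f_\infty$.} Let $\varphi$ be $1$-Lipschitz. Since $\int r\,dx=0$,
\begin{align*}
\int\varphi\,d(f(t)-f_\infty)
&=\iint\big[\varphi(x,w+u\xi)-\varphi(x,w)\big](1+r)\,dx\,f_\infty(dw)\\
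&\quad+\iint\big[\varphi(x,w)-\varphi(0,w)\big]\,r\,dx\,f_\infty(dw).
\end{align*}
This is at most $\sup|u(t)|+\sqrt d\,\sup|r(t)|\le Ce^{\sigma t}$. In the other direction, the choice $\varphi=|k|^{-1}\cos\theta$ and \eqref{asympt} give
$$W_1(f(t),f_\infty)\ge|k|^{-1}\big(\tfrac12e^{\sigma t}-Ce^{2\sigma t}\big).$$
All the claims therefore hold on some half-line $t\le t_0$. The equation is autonomous, so a translation in time brings $t_0$ to $0$.
\end{proof}

\section{Particle instability in $W_1$ distance}\label{sec-part}

Any polynomial rate of approximation by particles will do, so rounding on a grid suffices.

\begin{lemma}\label{lem-grid}
Let $s=1/(3d+2)$, and let $\nu$ be a probability measure on $\T^d\times\R^d$ with $\int|v|^2d\nu\le B$. For every $N\ge1$ there are $N$ points whose empirical measure $\nu_N$ satisfies $W_1(\nu_N,\nu)\le CN^{-s}$, where $C$ depends only on $d$ and $B$.
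\end{lemma}

\begin{proof}
Let $R=\lfloor N^s\rfloor\ge N^s/2$, and cut $\T^d\times[-R,R)^d$ into $2^dR^{3d}$ cubes of side $1/R$. Put $\lfloor N\nu(Q)\rfloor$ points in each cube $Q$, and all the other points at the origin.

Within each $Q$, move a portion of $\nu$ of mass $\lfloor N\nu(Q)\rfloor/N$ onto the points chosen for $Q$. The total cost is at most $\sqrt{2d}/R$. The part of $\nu$ that is left has mass
$$m\le \frac{2^dR^{3d}}{N}+\frac B{R^2}\le\frac{2^d+B}{R^2}.$$
By the Cauchy--Schwarz inequality, moving it to the origin costs at most $(\sqrt d+\sqrt B)\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $f$ be the solution given by Propositions~\ref{prop-disp} and~\ref{prop-sol}, and set $\delta=W_1(f(0),f_\infty)>0$. Fix a positive $\alpha_0<s\min(1,\sigma/L)$, and let $\alpha\in(0,\alpha_0]$. It is enough to consider $N$ so large that $N^{-\alpha}<\delta$.

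The field and the first moment of $f$ are bounded, so transport along the characteristics gives $W_1(f(t),f(t'))\le C|t-t'|$. The function $t\mapsto W_1(f(t),f_\infty)$ is therefore continuous, and it tends to $0$ as $t\to-\infty$. We can thus choose $T_N>0$ with
$$W_1(f(-T_N),f_\infty)=N^{-\alpha}.$$
By \eqref{growth}, $T_N=\frac\alpha\sigma\log N+O(1)$.

Take as initial configuration the points that Lemma~\ref{lem-grid} provides for $\nu=f(-T_N)$. Since $\alpha<s$,
$$\big|W_1(\mu_N(0),f_\infty)-N^{-\alpha}\big|\le CN^{-s}=o(N^{-\alpha}).$$
Finally, apply Theorem~\ref{thm-stab} to the solution $t\mapsto f(t-T_N)$ on $[0,T_N]$. It yields
$$W_1(\mu_N(T_N),f(0))\le Ce^{LT_N}N^{-s}\le CN^{\alpha L/\sigma-s}\longrightarrow0 .$$
Hence $W_1(\mu_N(T_N),f_\infty)\to\delta$.
\end{proof}

\appendix

\section{Stability estimate}

We recall the coupling argument of \cite{Dob,Hau}. On the torus, $|a|$ denotes the distance from $a$ to $0$.

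\begin{proof}[Proof of Theorem~\ref{thm-stab}]
Choose a particle uniformly at random and a point with law $f(0)$, coupled optimally at time $0$. Let $(X,V)$ be the trajectory of the particle, and let $(\bar X,\bar V)$ be the characteristic of $f$ issued from the point. Their laws at time $t$ are $\mu_N(t)$ and $f(t)$.

Denote an independent copy of this pair by primes, and the expectation over the copy by $\E'$. Put $a=X-X'$ and $b=\bar X-\bar X'$. Since $\nabla\Phi(0)=0$, the two accelerations are $-\E'\nabla\Phi(a)$ and $-\E'\nabla\Phi(b)$. With $\eta=|X-\bar X|$ and $Y=\E(\eta+|V-\bar V|)$, we get
$$
Y(t)\le Y(0)+\int_0^t\Big(\E|V-\bar V|+\E|\nabla\Phi(a)-\nabla\Phi(b)|\Big)\,dt',
\qquad |a-b|\le\eta+\eta'.
$$

Under {\bf A1}, the last expectation is at most $2\|\nabla^2\Phi\|_\infty\E\eta$.

Under {\bf A2}, $|\Phi'|\le\frac12$ and $\Phi'$ has slope $\pm1$ away from $0$. If $|b|>|a-b|$, the shortest arc from $b$ to $a$ avoids $0$. In all cases, then,
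$$
|\Phi'(a)-\Phi'(b)|\le|a-b|+\mathbf 1_{|b|\le|a-b|}\le\eta+\eta'+\mathbf 1_{|b|\le2\eta}+\mathbf 1_{|b|\le2\eta'} .
$$
The point $\bar X'$ is independent of $(\bar X,\eta)$ and has density $\rho\le2$, so $\E\mathbf 1_{|b|\le2\eta}\le8\,\E\eta$. By symmetry the same bound holds with $\eta'$. Hence $\E|\Phi'(a)-\Phi'(b)|\le18\,\E\eta$.

Take $L=\max(1,2\|\nabla^2\Phi\|_\infty)$ under {\bf A1} and $L=18$ under {\bf A2}. Gronwall's lemma gives
\[
W_1(\mu_N(t),f(t))\le Y(t)\le e^{Lt}Y(0)\le2e^{Lt}W_1(\mu_N(0),f(0)).\qedhere
\]
\end{proof}

\end{document}
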